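# The worst-case spanning tree problem and its generalizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a set of $n$ points in the unit square, $T(X)$ the length of its shortest spanning tree, and, for even $n$, $M(X)$ the length of its shortest perfect matching. The *worst-case problem* asks how large these lengths can be. A piece of the triangular lattice gives about $c\sqrt n$ and $\frac12c\sqrt n$, where $c=(4/3)^{1/4}=1.0745\ldots$. We prove that this is the worst case up to an additive constant:
$$T(X)\le c\sqrt n+4,\qquad M(X)\le \tfrac12c\sqrt n+2 .$$
Both inequalities come from one bound on a linear program, which also determines the worst case of the Held–Karp relaxation of the traveling salesman problem. We then vary the norm and the dimension, find the exact constants whenever the unit ball is a lattice tile, and state some problems that remain open.

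## 1. Trees, matchings, the lattice conjecture, Conjecture A, and $\mu(X)$.

Let $\Omega$ be a convex polygon with at most six sides, of area $A$ and perimeter $P$. The main example is the unit square. Let $X\subset\Omega$ be a set of $n\ge3$ points, and regard it as a complete graph whose edges $e$ have their Euclidean lengths $|e|$. A subset $S\subset X$ *separates* an edge if it contains exactly one endpoint.

We consider three lengths attached to $X$:

1. $T(X)$ is the least length of a spanning tree.
2. $M(X)$, for even $n$, is the least length of a perfect matching.
3. $H(X)$, the *Held–Karp bound* [10], is the minimum of $\sum_e u_e|e|$ over $u_e\ge0$ that sum to $2$ at each point and to at least $2$ over the edges separated by each nonempty proper subset.

In the unit square, the maxima of $T$ and $M$ are asymptotic to constant multiples of $\sqrt n$ [16, 17, 18]. To our knowledge neither constant has been determined; the earlier estimates are reviewed in §3. The lower bounds come from a familiar example. Throughout, $c=(4/3)^{1/4}$.

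**Lemma 1.** *Put $s=c\sqrt{A/n}$. There is a set $X$ of $n$ points in $\Omega$ with the following lower bounds:*
$$
\begin{array}{c|ccc}
 & T(X) & M(X) & H(X)\\ \hline
\text{at least} & (n-1)s & ns/2 & ns
\end{array}
$$

*Proof*: The triangular lattice of minimal distance $s$ has covolume $s^2\sqrt3/2=A/n$. Its translates therefore meet $\Omega$ in $n$ points on average, and some translate meets $\Omega$ in at least $n$ points. Take $n$ of these. Every edge has length at least $s$, and the three problems use $n-1$, $n/2$ and $\sum u_e=n$ edges respectively. ∎

By the **lattice conjecture** we mean the statement that these bounds are asymptotically the largest possible. The corresponding expectation for the shortest tour through $X$ goes back to Fejes Tóth [6]. It would imply the lattice conjecture, since $T$, $2M$ and $H$ are each at most the length of a tour.

The three lengths are controlled by a single quantity. A *weighting* of $X$ assigns a number $y_S\ge0$ to each nonempty proper subset $S\subset X$, subject to
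$$
\sum_{S\text{ separates }e}y_S\le |e|\qquad\text{for every edge }e. \tag{1}
$$
Its *width* is $|y|=\sum_S y_S$. The weightings form a compact polytope, and we let $\mu(X)$ be their largest width. The following facts are standard.

**Lemma 2.** *We have $T(X)\le2\mu(X)$, $M(X)\le\mu(X)$, and $H(X)=2\mu(X)$.*

*Proof*: For $t>0$ let $G_t$ be the graph on $X$ formed by the edges shorter than $2t$, and let $k(t)$ be its number of components. For $S\ne X$ let $y_S$ be the measure of the set of $t$ for which $S$ is a component of $G_t$. An edge $e$ is separated by at most two components of $G_t$, and by none once $t>|e|/2$. Hence $y$ is a weighting. By Kruskal's algorithm a shortest spanning tree has exactly $k(t)-1$ edges of length at least $2t$, so
$$T(X)=2\int_0^\infty (k(t)-1)\,dt\le2|y|.$$

For matchings we use a theorem of Edmonds and Johnson [3]. In a complete graph with an even number of vertices and nonnegative edge lengths, the least length of a subgraph with all degrees odd equals the largest width of a weighting supported on sets of odd size. Such a subgraph contains edge-disjoint paths that pair up all the vertices. By the triangle inequality its length is at least $M(X)$.

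Finally, when the lengths satisfy the triangle inequality, the equations at the points can be omitted from the definition of $H(X)$ without changing the minimum. This is the parsimonious property of [9]. The dual of the remaining linear program is to maximize $2|y|$ subject to (1). ∎

It is therefore enough to prove the following stronger statement, which mentions neither trees nor matchings.

**Conjecture A.** *Every set $X$ of $n$ points in $\Omega$ satisfies $2\mu(X)\le c\sqrt{nA}+P$.*

We prove it in §4. The plan resembles that of Elkies's proof of the still-Life conjecture [4]. There a density is bounded by giving each point a Voronoi cell. When the cells cannot be estimated one at a time, the points are collected into groups, and the excess of some members is passed to others. In our problem an optimal weighting supplies the groups, which are nested and may be arbitrarily large. The main new step is a way of passing the weight of a group to its members.

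## 2. Weightings of single points; the Voronoi-cell method.

Suppose first that $y$ is supported on one-point sets. Then (1) says that the open discs of radius $y_{\{x\}}$ about the points $x\in X$ are disjoint, and $|y|$ is the sum of their radii. For discs inside $\Omega$ this sum is bounded by an inequality of Fejes Tóth [7, Ch. III], whose proof we include.

**Proposition 1.** *If $N$ disjoint open discs of radii $r_1,\dots,r_N>0$ lie in $\Omega$, then*
$$\sum_i r_i\le\tfrac12c\sqrt{NA}.$$

*Proof*: Let $z_i$ be the centers. We use Voronoi cells adapted to unequal radii:
$$
V_i=\{z\in\Omega:\ |z-z_i|^2-r_i^2\le|z-z_j|^2-r_j^2\ \text{ for all }j\}.
$$
The defining conditions are linear in $z$, so the $V_i$ are convex polygons that tile $\Omega$. On the $i$th disc the left side is negative and, for $j\neq i$, the right side is not. Thus $V_i$ contains that disc.

Let $V_i$ have $k_i$ sides and let $\Omega$ have $m\le6$ sides. Consider a vertex of the tiling that is not a corner of $\Omega$. The cells having a corner there contribute either at least three angles with sum $2\pi$, or at least two with sum $\pi$. These angles average at most $2\pi/3$. At the corners of $\Omega$ there are at least $m$ further angles, with sum $(m-2)\pi$. Hence
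$$
\pi\sum_i(k_i-2)\le\frac{2\pi}3\Bigl(\sum_ik_i-m\Bigr)+(m-2)\pi ,
$$
which gives $\sum k_i\le6N+m-6\le6N$.

A convex $k$-gon containing a disc of radius $r$ has area at least $r^2k\tan(\pi/k)$. To see this, move its sides inward until they touch the disc, and use the convexity of the tangent function. Put $g(k)=k^{-1}\cot(\pi/k)$. By the Cauchy–Schwarz inequality,
$$
\Bigl(\sum_i r_i\Bigr)^2\le\sum_i\frac{r_i^2}{g(k_i)}\cdot\sum_i g(k_i)\le A\sum_i g(k_i).
$$
The power series of $x\cot x$ gives $g(k)=1/\pi-\sum_{j\ge1}b_jk^{-2j}$ with every $b_j>0$. So $g$ is increasing and concave for $k\ge3$, and
$$\sum_i g(k_i)\le Ng(6)=N/\sqrt{12}=Nc^2/4.\qquad∎$$

This argument does not apply directly to a general weighting. For example, replace each point of Lemma 1 by three points very close together. Disjoint discs centered at the new points are all tiny. Yet a tree must still connect the triples, and a matching must use an edge leaving each of them. Nearly all the width now belongs to the triples, and the discs about the individual points do not record it.

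## 3. Digression: earlier bounds on the constants.

The classical upper bounds are constructive. Few [8] swept the square in strips to obtain a tour of length at most $\sqrt{2n}+O(1)$. Supowit, Reingold and Plaisted [18] placed the matching constant between $0.537$ and $0.707$. Karloff [13] lowered the bound for tours to $1.392\sqrt n+O(1)$, which gives $0.696$ for matchings.

For trees one can do better through Steiner trees, in which extra vertices are allowed. Chung and Graham proved that the shortest Steiner tree has length at most $0.995\sqrt n$ for large $n$ [1], and at least $0.824\,T(X)$ [2]. This bounds the tree constant by $1.21$. Even the Gilbert–Pollak ratio $\sqrt3/2$ in place of $0.824$ would give only $1.149$.

The best bounds known to us compare with the true coefficients of $\sqrt n$ as follows:
$$
\begin{array}{c|ccc}
 & T & M & H\\ \hline
\text{earlier upper bound} & 1.21 & 0.696 & 1.392\\
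\text{exact value (§4)} & 1.0745\ldots & 0.5372\ldots & 1.0745\ldots
\end{array}
$$

Several ingredients of our proof have been used before for other purposes. The picture of a weighting as a system of moats is due to Jünger and Pulleyblank [12]. Eppstein [5] studied the case of one-point sets and its relation to shortest cycle covers. Treating the boundary separately follows Redmond and Yukich [14]. Lemma 5 below is modeled on the growth and merging of balls introduced by Jerrard [11] and Sandier [15] for Ginzburg–Landau vortices. They replace touching balls by a single larger ball, whereas we dilate the touching discs together and keep them distinct.

## 4. Proof of Conjecture A by regrouping.

We shall convert an optimal weighting into a packing of at most $n$ discs in $\Omega$, losing at most $P/2$ of its width. The discs need not be centered at points of $X$, and this freedom overcomes the difficulty at the end of §2.

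**Theorem.** *Every set $X$ of $n\ge3$ points in $\Omega$ satisfies $2\mu(X)\le c\sqrt{nA}+P$. Consequently $T(X)$, $H(X)$ and $2M(X)$ are all at most $c\sqrt{nA}+P$. In the unit square their maxima over $X$ satisfy*
$$
\begin{aligned}
c\sqrt n-1&\le\max T\le c\sqrt n+4,\\
c\sqrt n&\le\max H\le c\sqrt n+4,\\
\tfrac12c\sqrt n&\le\max M\le\tfrac12c\sqrt n+2\qquad(n\text{ even}).
\end{aligned}
$$

We first find the groups. Translate $X$ inside $\Omega$ until some point $x_0\in X$ lies on the boundary $\partial\Omega$. Call a weighting *nested* if the sets of positive weight avoid $x_0$, and any two of them are either disjoint or comparable under inclusion. We call these sets its *groups*. The next lemma is the usual uncrossing argument.

**Lemma 3.** *Some nested weighting has width $\mu(X)$.*

*Proof*: A set and its complement separate the same edges, so there are weightings of width $\mu(X)$ supported on sets avoiding $x_0$. Among them choose one minimizing
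$$\sum_Sy_S\,|S|\,(n-|S|),$$
that is, the sum over all edges of the left side of (1).

Suppose that two sets $S,S'$ of positive weight meet and neither contains the other. Subtract a small $\epsilon>0$ from their weights, and add $\epsilon$ to the weights of $S\cap S'$ and $S\cup S'$. The latter sets are nonempty and avoid $x_0$. No edge is separated more often by $S\cap S'$ and $S\cup S'$ than by $S$ and $S'$. An edge from $S\setminus S'$ to $S'\setminus S$ is separated less often. We obtain a weighting of the same width with a smaller sum, which is a contradiction. ∎

Let $y$ be any nested weighting. For a group $S$ and a point $x\in S$ put
$$\rho(x,S)=\sum_{x\in U\subseteq S}y_U .$$
We associate three regions with $S$:

- The *zone* $Z_S$ is the union, over $x\in S$, of the open discs with center $x$ and radius $\rho(x,S)$.
- The *core* $K_S$ is the union of the closed discs with the same centers and radii $\rho(x,S)-y_S$, which may be zero.
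- The *moat* is $Z_S\setminus K_S$.

Thus $Z_S=\{z:\operatorname{dist}(z,K_S)<y_S\}$. These regions have the following properties.

(i) *If $U\subsetneq S$ are groups, then $Z_U\subset K_S$.* Indeed $\rho(x,U)\le\rho(x,S)-y_S$ for $x\in U$.

(ii) *Disjoint groups have disjoint zones.* If $S\cap S'=\emptyset$, $x\in S$ and $x'\in S'$, then the sets counted in $\rho(x,S)$ and $\rho(x',S')$ are distinct and all separate $xx'$. So (1) gives $\rho(x,S)+\rho(x',S')\le|x-x'|$.

(iii) *No zone contains $x_0$.* In the same way, (1) gives $\rho(x,S)\le|x-x_0|$.

By (i) and (ii), the moats of distinct groups are disjoint. We use this to trim the zones that reach outside $\Omega$.

**Lemma 4.** *For each nested weighting $y$ there is a nested weighting $y'$ with $|y'|\ge|y|-P/2$ whose zones all lie in $\Omega$.*

*Proof*: For each group $S$ of $y$ set
$$y'_S=\min\bigl(y_S,\ \operatorname{dist}(K_S,\partial\Omega)\bigr),$$
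and give all other sets weight zero. Since $y'\le y$, this is a nested weighting.

Suppose $y'_S<y_S$. The function $f=\operatorname{dist}(\cdot,K_S)$ is 1-Lipschitz. It equals $y'_S$ at some point $b\in\partial\Omega$, and $f(x_0)\ge y_S$ by (iii). Each of the two arcs of $\partial\Omega$ from $b$ to $x_0$ therefore contains a subarc of length at least $y_S-y'_S$ on which $y'_S<f<y_S$. Both subarcs lie in the moat of $S$. The moats are disjoint, so
$$2\sum_S(y_S-y'_S)\le P.$$

Now let $x\in X$ belong to some group of $y'$, and let $S$ be the largest such group. The closed disc about $x$ of radius $\rho(x,S)-y_S$, computed from $y$, is at distance at least $y'_S>0$ from $\partial\Omega$. Hence
$$
\operatorname{dist}(x,\partial\Omega)\ge\rho(x,S)-y_S+y'_S\ge\sum_{U\ni x}y'_U .
$$
So every disc in a zone of $y'$ lies in $\Omega$. ∎

The next lemma shares the width of a moat among the discs that it surrounds.

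**Lemma 5.** *Let $k\ge1$ disjoint open discs of positive radii lie in a compact set $K$, and let $w>0$. Then the set $\{z:\operatorname{dist}(z,K)<w\}$ contains $k$ disjoint open discs whose sum of radii is larger by $w$.*

*Proof*: Divide the discs into *clusters*, according to the connected components of the union of their closures.

A cluster whose radii sum to $\sigma$ lies in a single disc of radius $\sigma$. To see this, order its discs so that each after the first touches an earlier one, and add them one at a time. If two closed discs of radii $a$ and $b$ meet, the segment between their centers contains a point within $b$ of the first center and within $a$ of the second. The closed disc of radius $a+b$ about that point contains both.

Choose a cluster, with sum of radii $\sigma$, and let $o$ be the center of an enclosing disc of radius $\sigma$. Dilate this cluster about $o$ by the factor $1+t/\sigma$, leaving the other discs fixed, and let $t$ increase from $0$. The discs of the cluster remain disjoint and still form a cluster. Their sum of radii increases by exactly $t$. A point $z$ of one of these open discs moves a distance
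$$t\,|z-o|/\sigma<t\qquad(t>0).$$

Stop when $t=w$, or earlier if the cluster touches another disc. At that moment all the open discs are still disjoint. If we stopped early, the number of clusters has decreased, and we repeat the step with $w-t$ in place of $w$. The process ends after at most $k$ steps, whose values of $t$ add up to $w$. The sum of the radii has then increased by $w$. Every point of a final disc comes from a point of $K$ that has moved a total distance less than $w$. ∎

*Proof of the Theorem*: By Lemmas 3 and 4 there is a nested weighting $y$ whose zones lie in $\Omega$ and whose width is at least $\mu(X)-P/2$. We claim that for each group $S$:

> The zone $Z_S$ contains at most $|S|$ disjoint open discs whose radii sum to $\sum_{U\subseteq S}y_U$.

We argue by induction on $|S|$. If $S$ contains no smaller group, take one disc of radius $y_S$ about a point of $S$.

Otherwise let $S_1,\dots,S_m$ be the maximal groups properly contained in $S$. They are disjoint, and every group properly contained in $S$ lies in exactly one of them. Take the discs given by the induction hypothesis for each $S_j$. By (ii) these discs are all disjoint, and by (i) they lie in $K_S$. There are at most $\sum_j|S_j|\le|S|$ of them, and their radii sum to $\sum_{U\subsetneq S}y_U$. Lemma 5, with $K=K_S$ and $w=y_S$, proves the claim.

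Now take the discs belonging to all the maximal groups. By (ii) they form a packing in $\Omega$ of at most $n$ discs, with sum of radii $|y|$. Proposition 1 gives
$$\mu(X)-\tfrac12P\le|y|\le\tfrac12c\sqrt{nA}.$$
This is Conjecture A. The upper bounds on $T$, $H$ and $M$ follow from Lemma 2. The lower bounds follow from Lemma 1, since $s=c/\sqrt n<1$ in the unit square. ∎∎

## 5. Other norms and dimensions, and Conjecture B.

Only Proposition 1 and Lemma 4 depend on being in the plane. Give $\mathbf R^d$, $d\ge2$, any norm, and let $v$ be the volume of its unit ball. Define $T$, $M$, $H$ and $\mu$ with this norm. Let $R(n)$ be the supremum of the sum of the radii of at most $n$ disjoint open balls in the unit cube. The worst case of $\mu$ reduces to this packing problem.

**Proposition 2.** *As $n\to\infty$, the maximum of $\mu(X)$ over $n$-point subsets of the unit cube is $(1+o(1))R(n)$, and*
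$$R(n)\le v^{-1/d}n^{1-1/d}.$$
*If the unit ball tiles $\mathbf R^d$ by lattice translations, then the maxima of $T$, $H$ and $2M$ are each asymptotic to $2v^{-1/d}n^{1-1/d}$.*

*Proof*: A packing satisfies $v\sum r_i^d\le1$, so the bound on $R(n)$ follows from Hölder's inequality. A cubic grid shows that $R(n)$ is at least a positive constant times $n^{1-1/d}$.

The centers of a packing, weighted by their radii, give a weighting. If there are fewer than $n$ centers, add points of weight zero on the boundary of the cube. Hence $\max\mu\ge R(n)$.

For the reverse inequality, Lemmas 2, 3 and 5, properties (i)–(iii), and the induction in §4 hold as written, with balls in place of discs and any $x_0\in X$. We need only a substitute for Lemma 4. Take a nested weighting $y$ of width $\mu(X)$ and a number $\delta\in(0,1)$. For each group $S$ put
$$
h_S=\max_{x\in S}\rho(x,S)-y_S,\qquad y'_S=\min\bigl(y_S,\ \max(0,\delta-h_S)\bigr).
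$$
If $S$ is the largest group containing $x$ with $y'_S>0$, then $\sum_{U\ni x}y'_U\le h_S+y'_S\le\delta$. So the zones of $y'$ lie in a cube of side $1+O(\delta)$. The induction of §4 now gives $|y'|\le(1+O(\delta))R(n)$.

The loss $y_S-y'_S$ is the measure of the set of $t>\delta$ with $h_S<t<h_S+y_S$. Fix such a $t$. By (1) it is at most the diameter of the cube. The groups satisfying $h_S<t<h_S+y_S$ are pairwise disjoint, because $U\subsetneq S$ implies $h_U+y_U\le h_S$. Each of their zones contains a ball of radius $t$ centered in the cube, so by (ii) there are $O(t^{-d})$ of them. Integrating over $t>\delta$ gives $|y|-|y'|=O(\delta^{1-d})$. Therefore
$$\mu(X)\le(1+O(\delta))R(n)+O(\delta^{1-d}),$$
with constants depending only on the norm. Taking $\delta=n^{-1/(2d)}$ proves the first assertion.

If the unit ball is a lattice tile, there is a lattice of covolume $1/n$ and minimal distance $2(vn)^{-1/d}$. The proof of Lemma 1 then gives lower bounds that match the upper bounds just obtained. ∎

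**Corollary.** *For the $l_\infty$ norm in any dimension $d\ge2$, the maxima of $T$, $H$ and $2M$ over $n$-point subsets of the unit cube are asymptotic to $n^{1-1/d}$. For the $l_1$ norm in the plane they are asymptotic to $\sqrt{2n}$.*

*Proof*: Both unit balls are lattice tiles, with $v=2^d$ and $v=2$ respectively. ∎

For the Euclidean norm in $\mathbf R^3$, the face-centered cubic lattice and Proposition 2 place the coefficient of $n^{2/3}$ for $T$, $H$ and $2M$ between $2^{1/6}=1.122\ldots$ and $(6/\pi)^{1/3}=1.240\ldots$. The lower value would be exact if the following analogue of Proposition 1 holds.

**Conjecture B.** *In Euclidean 3-space, $2R(n)=(2^{1/6}+o(1))\,n^{2/3}$.*

For balls of equal radius this is the Kepler conjecture, proved by Hales. The issue is whether unequal radii can help.

We return finally to the plane and to Fejes Tóth's problem on tours, which our argument does not settle.

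**Question.** *Does every set of $n$ points in the unit square have a tour of length at most $(c+o(1))\sqrt n$?*

Weightings give lower bounds for tours, and the shortest tour can be longer than $H(X)$. The Theorem shows that this is the only possible source of a counterexample: along any sequence of counterexamples, the shortest tour must exceed the Held–Karp bound by a fixed positive proportion. The worst-case constant for Steiner trees, studied in [1], is likewise not determined here.
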